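\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\J}{{\cal J}}
\newcommand{\N}{{\cal N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\hgt}{\mathop{\rm ht}\nolimits}
\newcommand{\sect}[1]{\bigskip\noindent{\sf #1}\medskip\par}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\begin{document}

\noindent{\large\bf Laplace operators and separation of variables for
several\\ quantum vectors at arbitrary $q$}

\vskip 25pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study polynomials in $k$ quantum vectors and $l$ quantum covectors of
dimension $n$, over any field and for any nonzero $q$. For each bidegree
$(m,m')$ we decide whether such polynomials have a unique expansion in
products of invariants and $q$-harmonic polynomials. This happens exactly
when $[n+c]\ne0$ for all $c$ in an explicit set of integers, which is an
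interval if $m,m'\ge2$. In particular, variables separate in all bidegrees
if and only if $n\ge k+l-1$ and $[a]\ne 0$ for all $a\ge1$. The harmonic
projector is obtained from the Capelli element of $U_q({\rm gl}_{k+l})$. We
also prove that, for every $q$, the polynomials form a free module over the
invariants if and only if $n\ge k+l-1$, and we give a basis. The separation
theorem of Iorgov and Klimyk is the case where $k=l=1$ and $q$ is a complex
number that is not a root of unity.
\end{abstract}

\sect{I. INTRODUCTION}

A polynomial in $z_1,\dots,z_n,\bar z_1,\dots,\bar z_n$ can be written in
exactly one way as a sum of harmonic polynomials multiplied by powers of the
squared radius. This separation of variables underlies harmonic analysis on
the complex sphere, and it expresses the duality between $U(n)$ and
${\rm sl}_2$.

For $k$ vectors and $l$ covectors there are $kl$ basic invariants and $kl$
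Laplace operators, and ${\rm sl}_2$ is replaced by ${\rm gl}_{k+l}$ (see
Ref.~1). Over $\mathbb C$ the harmonic expansion always exists, and it is
unique when $n\ge k+l-1$ (see Refs.~1--3). In the parallel theory for the
orthogonal group, L\'avi\v cka${}^4$ deduced uniqueness from the
irreducibility of generalized Verma modules, and Be\v dat\v s${}^5$ studied
the range where uniqueness fails.

Iorgov and Klimyk proved the quantum separation theorem
$\A\simeq{\mathbb C}[Q]\otimes\Hh$ for one vector and one covector, when $q$
is not a root of unity (Ref.~6, Theorem~1). Another treatment, under the
same assumptions, is given in Ref.~7. The invariants of several quantum
vectors were determined in Refs.~8 and 9. For generic $q$, the
representations of $U_q({\rm gl}_{k+l})$ that arise here were studied by Kwon
and Lee.${}^{10}$

Our purpose is to settle the question of separation for all $n,k,l$, all
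fields and all $q$, in each bidegree separately. The answer is Theorem~1 of
section~IV. For example, if $n,k,l,m,m'\ge2$, then variables separate in
bidegree $(m,m')$ if and only if
\begin{equation}
\prod_{c\,=\,2-\min(k,m)-\min(l,m')}^{m+m'-2}[n+c]\ne0 .\label{intro}
\end{equation}
Roots of unity, positive characteristic and the range $n<k+l-1$ are all
included. Sufficiency is proved in section~V by constructing the harmonic
projector. Necessity is proved in section~VI by finding harmonic multiples of
the invariants. Section~VII shows that freeness over the invariants, unlike
harmonic separation, does not depend on $q$.

The closest results known to us at roots of unity are the semisimplicity
criteria for walled Brauer algebras${}^{11}$ and their
quantizations.${}^{12}$ They concern mixed tensor space, and their interval
$|c|\le m+m'-2$ reappears in (\ref{intro}) when $k\ge m$ and $l\ge m'$. They
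require $[1],\dots,[\max(m,m')]$ to be nonzero and do not involve $k$ and $l$.
Our criterion depends on $k$ and $l$, and it can hold in degrees far above
the order of $q$. Three of our tools have precedents. Generalized Verma
modules are used as in Ref.~4, the matching of contents of boxes is familiar
from Ref.~11, and a projector onto traceless mixed tensors is constructed in
Ref.~13.

Throughout, $\mathbb F$ is a field, $q\in{\mathbb F}^\times$ and $n,k,l\ge1$.
For integers $a\geq 0$ we put
$$
[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a},\qquad [-a]=-[a].
$$
Since $[a+b]=q^b[a]+q^{-a}[b]$, the integers $a$ with $[a]=0$ form a group
$e{\mathbb Z}$, $e\ge0$. If $q^2=1$, then $e$ is the characteristic of
$\mathbb F$. Otherwise $e$ is the order of $q^2$, or $0$ if this order is
infinite. We write $\{t\}=(t-t^{-1})/(q-q^{-1})$, with the understanding that
$\{t\}=[a]$ where $t$ acts as $q^a$. A partition $\lambda$ has $|\lambda|$
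boxes and $\hgt\lambda$ rows. The box in row $a$ and column $b$ has
\emph{content} $b-a$.

\sect{II. THE QUANTUM SPACE OF VECTORS AND COVECTORS}

The algebra ${\cal O}(k,n)$ of quantum matrices is generated by $z_{ai}$,
$1\le a\le k$, $1\le i\le n$. Its relations are, for $a<a'$ and $i<i'$,
\begin{equation}
\begin{gathered}
z_{ai}z_{ai'}=qz_{ai'}z_{ai},\qquad z_{ai}z_{a'i}=qz_{a'i}z_{ai},\qquad
z_{ai'}z_{a'i}=z_{a'i}z_{ai'},\\
z_{ai}z_{a'i'}-z_{a'i'}z_{ai}=(q-q^{-1})z_{ai'}z_{a'i}.
\end{gathered}\label{rel}
\end{equation}
They are unchanged by transposition. The algebra has no zero divisors, and it
has a basis of monomials ordered column by column, with increasing row index
in each column (see Ref.~14). We set
$$
\A={\cal O}(k,n)\otimes{\cal O}(l,n),\qquad \M={\cal O}(k,l).
$$
The generators of $\A$ are denoted by $z_{ai}$ and $w_{bi}$, so that each $z$
commutes with each $w$. The generators of $\M$ are denoted by $x_{ab}$. Let
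$\A_{m,m'}$ be the part of degree $m$ in $z$ and $m'$ in $w$, and let $\M_j$
be the part of degree $j$. Comultiplication of quantum matrices gives an
algebra homomorphism
$$
\iota:\M\to\A,\qquad \iota(x_{ab})=Q_{ab}=\sum_{i=1}^nz_{ai}w_{bi}.
$$
By Ref.~8, $\iota(\M)$ is the algebra of all invariants of the quantum group
$GL_q(n)$, for every $\mathbb F$ and $q$. We put $\J=\sum_{a,b}Q_{ab}\A$.

Let $U_q({\mathfrak k})=U_q({\rm gl}_k)\otimes U_q({\rm gl}_l)$. The first
factor has generators $\gamma_a^{\pm1}$ $(1\le a\le k)$ and $E_a,F_a$
$(1\le a<k)$, and $K_a=\gamma_a\gamma_{a+1}^{-1}$. The generators of the
second factor carry a bar. We always use the comultiplication
\begin{equation}
E\mapsto E\otimes K^{-1}+1\otimes E,\qquad
F\mapsto F\otimes1+K\otimes F,\label{cop}
\end{equation}
with group-like Cartan generators. The algebras $\A$ and $\M$ are module
algebras over $U_q({\mathfrak k})$. The first factor acts on the index $a$ by
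$$
\gamma_a z_{a'i}=q^{\delta_{aa'}}z_{a'i},\qquad
E_az_{a'i}=\delta_{a+1,a'}z_{ai},\qquad F_az_{a'i}=\delta_{aa'}z_{a+1,i},
$$
and in the same way on $x_{ab}$. The second factor acts likewise on the index
$b$ of $w_{bi}$ and $x_{ab}$. The map $\iota$ is equivariant, and
\begin{equation}
\begin{gathered}
F_a(Q_{ab}p)=Q_{a+1,b}\,p+qQ_{ab}F_ap,\\
\bar F_b(Q_{ab}p)=Q_{a,b+1}\,p+qQ_{ab}\bar F_bp .
\end{gathered}\label{FQ}
\end{equation}
Hence $\J$ is the smallest subspace that contains $Q_{11}\A$ and is stable
under all $F_a,\bar F_b$.

In the monomial bases, the matrix entries of the operators introduced here
and in section~III are Laurent polynomials in $q$ with integer coefficients.
Identities between them may therefore be checked for an indeterminate $q$.
For special values of $q$ we use only these operators and identities.

We shall also need a generic deformation of $q$. Choose a discrete valuation
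ring $R$ of characteristic zero with uniformizer $\pi$ and residue field
$\mathbb F$, and a lift $v\in R$ of $q$ that is transcendental over
$\mathbb Q$. One can take ${\mathbb F}[[\pi]]$ in characteristic zero and a
Cohen ring otherwise. In both cases $q$ has uncountably many lifts, so $v$
exists. Let $\K$ be the field of fractions of $R$. A subscript $R$ or $\K$
means that an object is formed over that ring with parameter $v$.

Over $\K$, finite-dimensional modules of type 1 are completely reducible and
have the classical characters (see Ref.~15). For partitions with
$\hgt\lambda\le k$ and $\hgt\mu\le l$, let $V(\lambda,\mu)$ be the
corresponding simple $U_v({\mathfrak k})$-module. The Cauchy formula and the
Littlewood--Richardson rule give the following facts.

(A) ${\cal O}(k,p)_\K\otimes{\cal O}(l,p')_\K$ contains $V(\lambda,\mu)$ if
$\hgt\lambda\le p$ and $\hgt\mu\le p'$.

(B) If $V(\alpha,\beta)$ occurs in $\M_{j,\K}\otimes V(\lambda,\mu)$, then
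$\alpha$ and $\beta$ are obtained from $\lambda$ and $\mu$ by adding $j$ boxes
to each. If $k=1$ or $l=1$, then $\alpha/\lambda$ and $\beta/\mu$ are
horizontal strips. For $j=1$, every such pair $(\alpha,\beta)$ with
$\hgt\alpha\le k$ and $\hgt\beta\le l$ occurs.

\sect{III. THE ALGEBRA $U_q({\rm gl}_{k+l})$ AND THE $q$-LAPLACE OPERATORS}

Write an ordered monomial as $z^rw^s$, with exponents $r_{ai}$ and $s_{bi}$.
We define
\begin{equation}
\Delta(z^rw^s)=\sum_{i=1}^n
q^{\,n+1-2i+\sum_{i'>i}(r_{1i'}+s_{1i'})}\,[r_{1i}][s_{1i}]\,
z^{r-\epsilon_i}w^{s-\epsilon_i},\label{Delta}
\end{equation}
where subtracting $\epsilon_i$ lowers the exponent in position $(1,i)$ by
one. Put $E_0=-\Delta$, and let $F_0$ be left multiplication by $Q_{11}$.

\medskip
{\it Proposition 1: The algebra $U_q({\rm gl}_{k+l})$ acts on $\A$. Its
raising generators, in the order of the Dynkin diagram, are
$E_{k-1},\dots,E_1,E_0,\bar E_1,\dots,\bar E_{l-1}$. Its lowering generators
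are the corresponding $F$'s, and its Cartan generators are}
\begin{equation}
t_{k+1-a}=q^{-n}\gamma_a^{-1},\qquad t_{k+b}=\bar\gamma_b .\label{t}
\end{equation}

{\it Proof:} Let ${\cal F}_i$ be the subalgebra generated by the $i$-th
columns of $z$ and $w$. Multiplication identifies
${\cal F}_1\otimes\dots\otimes{\cal F}_n$ with $\A$. On the ordered monomials
of ${\cal F}_i$, let $\hat z_a$ raise the exponent $r_{ai}$ by one, and let
$\partial_a$ lower it by one with the factor $[r_{ai}]$. Define $\hat w_b$ and
$\bar\partial_b$ in the same way. By (\ref{rel}) and (\ref{cop}), on
${\cal F}_i$ we have $E_a=\hat z_a\partial_{a+1}$ and
$F_a=\hat z_{a+1}\partial_a$, and similarly for the barred generators. Put
$$
E_0^{(i)}=-q^{1-i}\partial_1\bar\partial_1,\qquad
F_0^{(i)}=q^{i-1}\hat z_1\hat w_1,
$$
and use (\ref{t}) with $n=1$.

These operators define a representation on ${\cal F}_i$. Indeed, start from
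Hayashi's${}^{16}$ homomorphism $e_s\mapsto y_s\partial_{y_{s+1}}$,
$f_s\mapsto y_{s+1}\partial_{y_s}$, $t_s\mapsto\gamma_{y_s}$ into the $q$-Weyl
algebra. Put $y_{k+b}=w_b$, and for $s=k+1-a\le k$ substitute
$$
y_s\mapsto-\partial_a,\qquad \partial_{y_s}\mapsto\hat z_a,\qquad
\gamma_{y_s}\mapsto q^{-1}\gamma_a^{-1}.
$$
This substitution preserves the $q$-Weyl relations (see Ref.~7). Multiplying
each pair $e_s,f_s$ by mutually inverse constants gives our operators.

Now take the tensor product of these $n$ representations by means of
(\ref{cop}), with $K_0=t_kt_{k+1}^{-1}$. For $U_q({\mathfrak k})$ we recover
the action of section~II, and for $E_0$ we obtain minus (\ref{Delta}). The
$i$-th summand of the resulting operator $F_0$ raises $r_{1i}$ and $s_{1i}$ by
one, with the factor $q^{-\sum_{i'<i}(r_{1i'}+s_{1i'})}$. By (\ref{rel}), this
is left multiplication by $z_{1i}w_{1i}$.\qed

In particular, $\Delta$ commutes with all $F_a,\bar F_b$, and
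\begin{equation}
\Delta(Q_{11}p)=Q_{11}\Delta p+\{q^n\gamma_1\bar\gamma_1\}p .\label{sl2}
\end{equation}
We define the {\it $q$-Laplace operators} by $\Delta_{11}=\Delta$ and
$$
\Delta_{a+1,1}=\Delta_{a1}E_a-qE_a\Delta_{a1},\qquad
\Delta_{a,b+1}=\Delta_{ab}\bar E_b-q\bar E_b\Delta_{ab}.
$$
At $q=1$ they become $\sum_i\partial^2/\partial z_{ai}\partial w_{bi}$.

\medskip
{\it Remark:} Let $k=l=1$, and take the algebra of Ref.~6 with parameter
$q^{-1}$. Our two tensor factors are its subalgebras $\A_z^{\rm op}$ and
$\A_w$, and $f\otimes g\mapsto fg$ is a linear isomorphism. The element $Q$ is
central in that algebra, so $F_0$ becomes multiplication by $Q$. Lemma~1 of
Ref.~6, applied inductively, shows that $\Delta$ becomes $q^{n-1}$ times the
Laplace operator of that paper.

\sect{IV. $q$-HARMONIC POLYNOMIALS AND SEPARATION OF VARIABLES}

Let $\Hh=\bigcap_{a,b}\ker\Delta_{ab}$ be the space of $q$-{\it harmonic}
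polynomials, and let $\Hh_{m,m'}=\Hh\cap\A_{m,m'}$.

\medskip
{\it Proposition 2: The space $\Hh$ is stable under $U_q({\mathfrak k})$. It
is the largest subspace of $\ker\Delta$ that is stable under all
$E_a,\bar E_b$.}

{\it Proof:} Put $W_{ab}=\Delta E_1\cdots E_{a-1}\bar E_1\cdots\bar E_{b-1}$.
By induction, $\Delta_{ab}-W_{ab}$ is a sum of left multiples of $W_{a'b'}$
with $a'\le a$, $b'\le b$ and $(a',b')\ne(a,b)$. Thus
$\Hh=\bigcap\ker W_{ab}$, and $\Hh$ is spanned by weight vectors. It is enough
to prove stability. By symmetry we consider only $F_j$ and $E_j$, $j\ge1$.

The operator $F_j$ commutes with $W_{ab}$ if $j\ge a$. If $j<a$, their
commutator is a multiple of $E_{j+1}\cdots E_{a-1}W_{jb}$ on each weight
space. Hence $F_j\Hh\subset\Hh$.

The operator $E_j$ commutes with $W_{ab}$ if $j>a$, and
$W_{ab}E_a=W_{a+1,b}$. For $j=a-1$ and for $j\le a-2$ we use, respectively,
\begin{gather*}
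E_{j-1}E_j^2=[2]E_jE_{j-1}E_j-E_j^2E_{j-1},\\
E_{j-1}E_jE_{j+1}E_j=E_jE_{j-1}E_jE_{j+1}+E_{j+1}E_jE_{j-1}E_j
-E_jE_{j+1}E_jE_{j-1}.
\end{gather*}
The first is a Serre relation. The second follows from the Serre relations
after multiplication by $[2]$, so it holds for indeterminate $q$ and hence for
all $q$. Moving commuting factors to the left, we write $W_{ab}E_j$ as a sum
of left multiples of $W_{ab}$, $W_{j+1,b}$ and $W_{jb}$. Hence
$E_j\Hh\subset\Hh$.\qed

{\it Proposition 3: We have $\A_\K=\Hh_\K\oplus\J_\K$. The module
$V(\lambda,\mu)$ occurs in $\Hh_\K$ whenever $\hgt\lambda+\hgt\mu\le n$.}

{\it Proof:} It suffices to work over ${\mathbb Q}(v)$. Define a symmetric
bilinear form for which the ordered monomials are orthogonal and
$$
(z^rw^s,z^rw^s)=\prod_{a,i}v^{-\binom{r_{ai}}2}[r_{ai}]_v!\;
\prod_{b,i}v^{-\binom{s_{bi}}2-2(i-1)s_{bi}}[s_{bi}]_v!\,.
$$
On each ${\cal F}_i$, the formulas in the proof of Proposition~1 give the
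adjoints
$$
F_a^*=vE_aK_a,\qquad \bar F_b^*=v\bar E_b\bar K_b,\qquad F_0^*=-v^3E_0K_0 .
$$
These hold on $\A$ as well, because (\ref{cop}) sends $EK$ to
$EK\otimes1+K\otimes EK$. By (\ref{FQ}) and Proposition~2, it follows that
$\Hh=\J^\perp$. The form has no nonzero isotropic vector. To see this, scale a
nonzero vector so that its coordinates lie in ${\mathbb Q}[v]$ and do not all
vanish at $v=1$. Its square is then positive at $v=1$. This gives the direct
sum in each bidegree.

Let $p=\hgt\lambda$. The subalgebra generated by the $z_{ai}$ with $i\le p$
and the $w_{bi}$ with $i>p$ is $U_v({\mathfrak k})$-stable, and $\Delta$ kills
it by (\ref{Delta}). It is therefore harmonic, and it contains
$V(\lambda,\mu)$ by (A).\qed

We say that {\it variables separate in bidegree} $(m,m')$ if the map
$$
\Phi_{m,m'}:\bigoplus_{j=0}^{\min(m,m')}\M_j\otimes\Hh_{m-j,m'-j}\to\A_{m,m'},
\qquad x\otimes h\mapsto\iota(x)h,
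$$
is bijective. This is trivially so if $mm'=0$. Exchanging $z$ with $w$ and $k$
with $l$ if necessary, we assume from now on that
$$
m\ge m'\ge1,\qquad d:=m-m'.
$$
We define a set of integers ${\cal C}$ as follows. If $m'=1$, it consists of
the contents of the removable boxes of the partitions of $m$ with at most $k$
rows. If $m'\ge2$, it consists of all $c$ with $c_0\le c\le c_1$, where
\begin{gather*}
c_0=\begin{cases}d,&k=1,\\ -\min(k-1,d),&k\ge2,\ l=1,\\
2-\min(k,m)-\min(l,m'),&k,l\ge2,\end{cases}\\[4pt]
c_1=\begin{cases}m+m'-2,&n\ge2,\\ m-1,&n=1.\end{cases}
\end{gather*}

{\bf Theorem 1:} {\it For any field $\mathbb F$, any $q\in{\mathbb F}^\times$
and any $n,k,l\ge1$, the following conditions are equivalent:}

(a) {\it variables separate in bidegree $(m,m')$;}

(b) {\it the map $\Phi_{m,m'}$ is injective;}

(c) {\it $[n+c]\ne0$ for all $c\in{\cal C}$.}
\medskip

Clearly (a) implies (b). Section~V shows that (c) implies (a), and section~VI
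shows that (b) implies (c). We first record two consequences.

\medskip
{\it Corollary 1: Multiplication $\M\otimes\Hh\to\A$ is bijective if and only
if $e=0$ and $n\ge k+l-1$.}

\medskip
{\it Corollary 2: Let $k=l=1$ and $n\ge2$. Variables separate in bidegree
$(m,m')$ if and only if $[n+m-m'][n+m-m'+1]\cdots[n+m+m'-2]\ne0$.}
\medskip

Corollary~2 is a special case of the theorem. For Corollary~1, note that
always $c\ge2-k-l$, which gives sufficiency. If $e>0$, take $m=m'\geq e$. Then
$\cal C$ contains $0,\dots,e-1$, so (c) fails. If $n\le k+l-2$, we may assume
$k\ge2$. For large $m'$ and $d$ we then have $c_0=2-k-l$, so $-n\in{\cal C}$
and (c) fails again. Theorem~1 of Ref.~6 is contained in the case $k=l=1$ of
Corollary~1.

\sect{V. THE CAPELLI ELEMENT AND THE PROJECTION ONTO $\Hh_{m,m'}$}

Put $N=k+l$ and $\langle a\rangle=(v^{2a}-1)/(v^2-1)$. Let $U_R$ be the
$R$-subalgebra of $U_v({\rm gl}_N)$ generated by the raising and lowering
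generators and by all $t_s^{\pm1}$ and $\{t_s\}$. It preserves $\A_R$. We need
the quantum Capelli element of Ref.~17 in the following normalization.

\medskip
{\it Proposition 4: There is a polynomial $C(y)\in U_R[y]$ with central
coefficients that acts on each module with highest weight $\Lambda$ as}
$\prod_{s=1}^N(y+\langle\Lambda_s-s+1\rangle)$.

{\it Proof:} We use the generators $t_{rs}$ $(r\ge s)$ and $\bar t_{rs}$
$(r\le s)$ of Ref.~18, section~2. Here $t_{ss}=\bar t_{ss}^{\,-1}=t_s$, and
the remaining entries of the two matrices are zero. Put
$t_{rs}(u)=t_{rs}-u^{-1}\bar t_{rs}$. It is shown there that the coefficients
of
\begin{equation}
\sum_{\tau\in S_N}(-v)^{-{\rm length}(\tau)}\,
t_{\tau(1)1}(u)\,t_{\tau(2)2}(v^{-2}u)\cdots t_{\tau(N)N}(v^{2-2N}u)
\label{qdet}
\end{equation}
are central. On a highest weight vector only $\tau=1$ contributes, and the
eigenvalue is $\prod_s(v^{\Lambda_s}-u^{-1}v^{2s-2-\Lambda_s})$.

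The entries $t_{s+1,s}$ and $\bar t_{s,s+1}$ are $\pm(v-v^{-1})$ times
products of a Chevalley generator and $t_s^{\pm1}$. For $r>s>p$ we have
$t_{rs}t_{sp}-t_{sp}t_{rs}=(v-v^{-1})t_{ss}t_{rp}$, and there is a similar
relation for $\bar t$. By induction, all off-diagonal entries lie in
$(v^2-1)U_R$. After the substitution $u^{-1}=1-(v^2-1)y$, every factor in
(\ref{qdet}), diagonal or not, lies in $(v^2-1)U_R[y]$. We obtain $C(y)$ by
multiplying (\ref{qdet}) by the central element
$v^{-N(N-1)}(v^2-1)^{-N}t_1\cdots t_N$.\qed

By the commutation relations, $C(y)$ is a sum of products $u_-u_0u_+$. Here
$u_+$ and $u_-$ are words in the raising and lowering generators, and $u_0$ is
a polynomial over $R$ in $y$, $t_s^{\pm1}$ and $\{t_s\}$. Since $C(y)$ has
weight zero, we may assume that $u_+$ contains $E_0$ exactly when $u_-$
contains $F_0$. Let $D(y)$ be the sum of the terms in which these letters
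occur, and put $C'(y)=C(y)-D(y)$. By (\ref{FQ}) and Proposition~2, the
coefficients of $D(y)$ have the following properties.

(D1) They preserve bidegrees and map $\A_R$ into $\J_R$.

(D2) They kill $\Hh_\K$, and their reductions modulo $\pi$ kill $\Hh$.

Let $V=V(\lambda,\mu)$. Let the $t_s$ act on $V$ by (\ref{t}) and let $E_0$
act by zero. Denote by $\N(V)=\bigoplus_{j\ge0}\N_j(V)$ the generalized Verma
module induced from $V$, graded by the number of factors $F_0$. By the
Poincar\'e--Birkhoff--Witt theorem, $\N_j(V)$ and $\M_{j,\K}\otimes V$ have the
same character. They are therefore isomorphic as $U_v({\mathfrak k})$-modules.
The highest weight of $\N(V)$ is
$(-n-\lambda_k,\dots,-n-\lambda_1,\mu_1,\dots,\mu_l)$, so $C(y)$ acts on it as
$$
\chi_{\lambda\mu}(y)=\prod_{a=1}^k\bigl(y+\langle a-\lambda_a-n-k\rangle\bigr)
\prod_{b=1}^l\bigl(y+\langle\mu_b-b+1-k\rangle\bigr).
$$
Since $D(y)$ kills $\N_0(V)=V$, the element $C'(y)$ acts on $V(\lambda,\mu)$
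as $\chi_{\lambda\mu}(y)$, for all $\lambda,\mu$. Consequently,
\begin{equation}
D(y)=\chi_{\lambda\mu}(y)-\chi_{\alpha\beta}(y)\quad
\mbox{on each }V(\alpha,\beta)\subset\N(V(\lambda,\mu)).\label{eig}
\end{equation}

Call a quadruple $\theta=(\lambda,\mu;\alpha,\beta)$ {\it admissible} if
$V(\lambda,\mu)$ occurs in $\Hh_\K$, the module $V(\alpha,\beta)$ occurs in
$\M_{j,\K}\otimes V(\lambda,\mu)$ for some $j\ge1$, and
$|\alpha|-|\beta|=d$, $|\beta|\le m'$.

\medskip
{\it Lemma 1: If (c) holds, then
$\chi_{\lambda\mu}\not\equiv\chi_{\alpha\beta}\pmod\pi$ for every admissible
quadruple.}

{\it Proof:} Suppose that the two polynomials are congruent. We have
$\langle a\rangle-\langle b\rangle=v^{a+b-1}[a-b]_v$, so
$\langle a\rangle\equiv\langle b\rangle$ exactly when $a-b\in e{\mathbb Z}$.
Let $\xi$ be the generator $1$ of ${\mathbb Z}/e{\mathbb Z}$, written
multiplicatively. In the integral group ring, the element
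$$
\sum_a\xi^{\,a-\lambda_a-n}+\sum_b\xi^{\,\mu_b-b+1}
$$
is then unchanged when $(\lambda,\mu)$ is replaced by $(\alpha,\beta)$. Adding
a box of content $c$ to $\lambda$ changes it by $(1-\xi)\xi^{-n-c}$. Adding a
box of content $c'$ to $\mu$ changes it by $-(1-\xi)\xi^{c'}$. Hence $1-\xi$
annihilates
$$
\sum_{\alpha/\lambda}\xi^{-n-c}-\sum_{\beta/\mu}\xi^{c'},
$$
where the sums run over boxes. All coefficients of this element are therefore
equal. Their sum is $j-j=0$, so the element is zero. Thus, for every box of
$\beta/\mu$, with content $c'$, there is a box of $\alpha/\lambda$, with
content $c$, such that $[n+c+c']=0$. We obtain a contradiction by showing that
$c+c'\in{\cal C}$ for a suitable choice of the first box.

If $m'=1$, then $c'=0$ and $\alpha/\lambda$ is a removable box of a partition
of $m$ with at most $k$ rows. So $c+c'\in{\cal C}$.

Let $m'\ge2$. We always have
$$
1-\min(k,m)\le c\le m-1,\qquad 1-\min(l,m')\le c'\le m'-1 .
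$$
If $k=1$, then $c\ge|\lambda|=d+|\mu|$. By (B), $c'\ge-\hgt\mu\ge-|\mu|$, so
$c+c'\ge d$. If $l=1$, then $c'\ge|\mu|$ and, by (B),
$c\ge-\min(k-1,|\lambda|)$. So $c+c'\ge-\min(k-1,d)$. In every case
$c_0\le c+c'\le m+m'-2$, which suffices for $n\ge2$.

Finally, let $n=1$. The highest vector of $V(\lambda,\mu)\subset\A_\K$ is then
a multiple of $z_{11}^{|\lambda|}w_{11}^{|\mu|}$. It is harmonic and
$|\lambda|\ge|\mu|$, so $\mu=\emptyset$. We choose the box of $\beta$ in row 1
and column 1. Then $c'=0$ and $c+c'\le m-1$.\qed

Assume (c). For each admissible $\theta$, choose a power of $y$ whose
coefficient $\delta_\theta$ in $\chi_{\lambda\mu}-\chi_{\alpha\beta}$ is a unit
of $R$. Let $D_\theta$ be the coefficient of the same power in $D(y)$. For
$0\le r'\le m'$ and $r=r'+d$, define an operator on $\A_{r,r'}$ by
\begin{equation}
{\sf H}_{r,r'}=\prod_{\theta:\ |\beta|=r'}
\bigl(1-\delta_\theta^{-1}D_\theta\bigr).\label{proj}
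\end{equation}
It is defined over $R$, and so it can be reduced modulo $\pi$.

\medskip
{\it Proposition 5: If (c) holds, then
$\A_{r,r'}=\Hh_{r,r'}\oplus\J_{r,r'}$, and (\ref{proj}) is the projector onto
the first summand. Moreover, $\Phi_{m,m'}$ is bijective.}

{\it Proof:} Decompose $\Hh_\K$ into simple modules $V$, and put
$\N=\bigoplus_V\N(V)$. Then $\N=\Hh_\K\oplus\N^+$, where $\N^+$ is the sum of
the components with $j\ge1$. Give $\N_j(V(\lambda,\mu))$ the bidegree
$(|\lambda|+j,|\mu|+j)$. The inclusion of $\Hh_\K$ extends to a homomorphism
$\psi:\N\to\A_\K$ of $U_v({\rm gl}_N)$-modules that preserves bidegrees. By
Proposition~3, (\ref{FQ}) and induction on the degree, $\psi$ is onto and
$\psi(\N^+)=\J_\K$. By (\ref{eig}), the space $\N^+_{r,r'}$ has a basis of
common eigenvectors of the coefficients of $D(y)$. On each of them some
$D_\theta$ with $|\beta|=r'$ has the eigenvalue $\delta_\theta\ne0$.

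It follows that ${\sf H}_{r,r'}$ kills $\J_\K$ in bidegree $(r,r')$. By (D2)
it is the identity on $\Hh_\K$, so it is the projector given by
Proposition~3. For $p\in\A_R$ of this bidegree, (D1) gives
$$
{\sf H}_{r,r'}\,p\in\Hh_R:=\Hh_\K\cap\A_R,\qquad p-{\sf H}_{r,r'}\,p\in\J_R .
$$
The lattice $\Hh_R$ is saturated in $\A_R$, so $\Hh_R/\pi\Hh_R$ embeds in
$\Hh$. The reduction of ${\sf H}_{r,r'}$ has its image in this subspace, kills
$\J_{r,r'}$, and by (D2) is the identity on $\Hh_{r,r'}$. This proves the
first assertion, and it also shows that
\begin{equation}
\dim_{\mathbb F}\Hh_{r,r'}=\dim_\K(\Hh_\K)_{r,r'} .\label{dim}
\end{equation}
Applying the direct sum decomposition for $r'=m',m'-1,\dots,0$, we see that
$\Phi_{m,m'}$ is onto.

Next we show that $\psi$ is injective in the bidegrees $(r'+d,r')$, $r'\le m'$.
If it is not, take the least $r'$ for which the kernel is nonzero. This part
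of the kernel is stable under $U_v({\mathfrak k})$ and, by minimality, is
killed by $E_0$. Hence $D(y)$ kills it. The coefficients of $D(y)$ have no
common null vector in $\N^+_{r,r'}$, so this part of the kernel lies in
$\Hh_\K$. But $\psi$ is injective on $\Hh_\K$, which is a contradiction.

Together with (\ref{dim}), this gives
$$
\dim\A_{m,m'}=\dim\N_{m,m'}=\sum_j\dim\M_j\cdot\dim\Hh_{m-j,m'-j}.
$$
The surjection $\Phi_{m,m'}$ is therefore a bijection.\qed

\sect{VI. HARMONIC MULTIPLES OF THE INVARIANTS}

In this section we write $\Phi$ for multiplication in any bidegree.

\medskip
{\it Lemma 2: Let $0\ne x\in\M_j\otimes\Hh_{s+d,s}$, where $j\ge1$ and
$s+j\le m'$. If $\Phi(x)$ is killed by $\Delta$ and by all $E_a,\bar E_b$, then
$\Phi_{m,m'}$ is not injective.}

{\it Proof:} By Proposition~2, $\Phi(x)$ is harmonic. So $x-1\otimes\Phi(x)$
is a nonzero element of $\ker\Phi$. Multiply its first tensor factor on the
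left by $x_{11}^{m'-s-j}$. Since $\M$ has no zero divisors, we get a nonzero
element of $\ker\Phi_{m,m'}$.\qed

{\it Lemma 3: Let $|\lambda|-|\mu|=d$, $|\mu|<m'$ and
$\hgt\lambda+\hgt\mu\le n$. Let $\alpha$ and $\beta$ be obtained by adding one
box to $\lambda$ and one box to $\mu$, with $\hgt\alpha\le k$ and
$\hgt\beta\le l$. Let $c$ be the sum of the contents of these two boxes. If
$[n+c]=0$, then $\Phi_{m,m'}$ is not injective.}

{\it Proof:} By Proposition~3 there is a submodule $V\simeq V(\lambda,\mu)$ of
$\Hh_\K$. Put $X=\M_{1,\K}$, the simple module with highest vector $x_{11}$.
By (\ref{cop}), the subspace $x_{11}\otimes V$ generates $X\otimes V$ under
the operators $F_a,\bar F_b$. A linear map on $X\otimes V$ that commutes with
these operators is therefore determined by its values on $x_{11}\otimes V$.

Let $\sigma:X\otimes V\to V\otimes X$ and $\sigma':V\otimes X\to X\otimes V$ be
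the braidings of $U_v({\mathfrak k})$-modules. We use two standard properties
(see Ref.~19, Chap.~8). First, a braiding is the flip multiplied by
$v^{(\nu,\nu')}$ on vectors of weights $\nu,\nu'$, plus strictly triangular
terms that change the weights of the factors. Second, $\sigma'\sigma$ acts on
a component of highest weight $\eta$, in a product of simple modules of
highest weights $\eta_1$ and $\eta_2$, as
$$
v^{(\eta,\eta+2\rho)-(\eta_1,\eta_1+2\rho)-(\eta_2,\eta_2+2\rho)} .
$$
On $V(\alpha,\beta)\subset X\otimes V$ this scalar is $v^{2c}$.

Let ${\rm pr}:V\otimes X\to V$ take the coefficient of $x_{11}$. By
(\ref{cop}) it commutes with $F_a,\bar F_b$, and hence so do
$$
\phi^+={\rm pr}\circ\sigma,\qquad \phi^-={\rm pr}\circ(\sigma')^{-1}.
$$
The first property gives
$\phi^\pm(x_{11}\otimes h)=(\gamma_1\bar\gamma_1)^{\pm1}h$. We deduce that
$$
\phi^+\Bigl(\sum x_{ab}\otimes h_{ab}\Bigr)=\gamma_1\bar\gamma_1h_{11},\qquad
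\Delta\circ\Phi=\frac{v^n\phi^+-v^{-n}\phi^-}{v-v^{-1}} .
$$
Indeed, in each equality both sides commute with $F_a,\bar F_b$ and agree on
$x_{11}\otimes V$. For the second equality this agreement is (\ref{sl2}). On
$V(\alpha,\beta)$ we have $\phi^-=v^{-2c}\phi^+$. Thus, for
$x=\sum x_{ab}\otimes h_{ab}$ in this component,
\begin{equation}
\Delta\Phi(x)=v^{-c}[n+c]_v\,\gamma_1\bar\gamma_1h_{11}.\label{one}
\end{equation}

Take for $x$ a highest vector of $V(\alpha,\beta)$, scaled so that all
$h_{ab}$ lie in $\A_R$ and not all lie in $\pi\A_R$. Then $\Phi(x)$ is killed
by all $E_a,\bar E_b$, and $\Delta\Phi(x)\in\pi\A_R$ by (\ref{one}). Lemma~2
applies to the reduction of $x$ modulo $\pi$.\qed

{\it Proposition 6: If $[n+c]=0$ for some $c\in{\cal C}$, then $\Phi_{m,m'}$
is not injective.}

{\it Proof:} Suppose first that $m'=1$. Let $\lambda$ be the partition left
after removal of the box of content $c$. If $\hgt\lambda\le n$, apply Lemma~3
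with $\mu=\emptyset$. Otherwise $n<\min(k,m-1)$. In that case we take instead
the hook of size $m-1$ with $n$ rows and add a box in row $n+1$. Its content
is $-n$, and Lemma~3 applies.

Now let $m'\ge2$. If $c<-n$, then $-n\in{\cal C}$ and we replace $c$ by $-n$.
So we may assume $c\ge-n$.

\smallskip
{\it Case 1: $c\ge d$.} Write $c-d=2s+j-1$ with $s\ge0$, $j\ge1$ and
$s+j\le m'$. For $n\ge2$ this is possible with $j\in\{1,2\}$. For $n=1$ we take
$s=0$ and $j=c-d+1$. The polynomial $h=z_{11}^{s+d}w_{1n}^s$ is harmonic, and
(\ref{sl2}) gives
$$
\Delta(Q_{11}^jh)=[j][n+d+2s+j-1]\,Q_{11}^{j-1}h=0 .
$$
The polynomial $Q_{11}^jh$ involves only the first rows of $z$ and $w$, so all
$E_a,\bar E_b$ kill it. Apply Lemma~2 to $x_{11}^j\otimes h$.

\smallskip
In the remaining cases $c_0\le c<d$. This forces $k\ge2$ and $c_0\le-1$. If
$n=1$, we may therefore replace $c$ by $-1$, which falls under Case~3.

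\smallskip
{\it Case 2: $0\le c<d$ and $n\ge2$.} Put $g=\lceil d/2\rceil-1$. We apply
Lemma~3 with the following data. A box is always added to the first row of
$\mu$.
$$
\begin{array}{l|c|c|c}
&\lambda&\mbox{row of }\alpha/\lambda&\mu\\ \hline
c>g&(c,\,d-c)&1&\emptyset\\
c<g&(d-c-1,\,c+1)&2&\emptyset\\
c=g,\ n\ge3&(d+1-g,\,g)&2&(1)
\end{array}
$$
If $c=g$ and $n=2$, then $[g+2]=0$, and hence $[n+2g+2]=0$. Since
$2g+2\in\{d,d+1\}\subset{\cal C}$, Case~1 applies.

\smallskip
{\it Case 3: $-n\le c<0$.} Suppose that $-c\le\min(k-1,d)$. Apply Lemma~3 with
$\mu=\emptyset$ and with $\lambda$ the hook of size $d$ having $-c$ rows,
adding a box to its first column. This settles the case $l=1$, and also the
case $c=-1$, $d\ge1$.

Next let $l\ge2$ and $c\le-2$. Write $-c=p+p'$ with $1\le p<\min(k,m)$ and
$1\le p'<\min(l,m')$. Apply Lemma~3 to the hooks of sizes $m-1$ and $m'-1$
having $p$ and $p'$ rows, adding both boxes to the first columns.

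There remains the case $k,l\ge2$, $d=0$, $c=-1$. The quantum minor
$x=x_{11}x_{22}-qx_{12}x_{21}$ is killed by all $E_a,\bar E_b$. By (\ref{FQ}),
$$
\iota(x)=(1+q^2)Q_{11}Q_{22}-q\bar F_1(Q_{11}Q_{21}).
$$
We have $\Delta Q_{21}=\Delta Q_{22}=0$, and $\Delta$ commutes with
$\bar F_1$. Therefore (\ref{sl2}) gives
$$
\Delta\iota(x)=\bigl((1+q^2)[n]-q[n+1]\bigr)Q_{22}=q[n-1]Q_{22}=0 .
$$
Apply Lemma~2 to $x\otimes1$.\qed

Propositions 5 and 6 complete the proof of Theorem~1.

\sect{VII. FREENESS OVER THE INVARIANTS}

By Corollary~1, when $e>0$ multiplication $\M\otimes\Hh\to\A$ is never
bijective. A separation of variables nevertheless survives if $\Hh$ is
replaced by a space of monomials. Classically, freeness follows from the fact
that the basic invariants form a regular sequence (see the appendix of
Ref.~2). We use the familiar device of choosing coprime leading terms.

\medskip
{\bf Theorem 2:} {\it Let $\mathbb F$ and $q$ be arbitrary. Then $\A$ is a
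free left $\iota(\M)$-module if and only if $n\ge k+l-1$. In this range
$\iota$ is injective, and a basis is formed by the ordered monomials $z^rw^s$
such that}
\begin{equation}
r_{a,a+b-1}\,s_{b,a+b-1}=0\qquad(1\le a\le k,\ 1\le b\le l).\label{basis}
\end{equation}

{\it Proof:} Let $n\ge k+l-1$. Give $z_{ai}$ the weight $-(i+1-2a)^2$ and
$w_{bi}$ the weight $-(i+1-2b)^2$. In the last relation of (\ref{rel}), the
weight of the right side is smaller than that of the left side by
$4(a'-a)(i'-i)$. Hence a product of ordered monomials equals a power of $q$
times the ordered monomial with the summed exponents, plus monomials of lower
weight.

The weight of $z_{ai}w_{bi}$ is $-2(i+1-a-b)^2-2(a-b)^2$. So $Q_{ab}$ has a
single term of greatest weight, namely $z_{a,a+b-1}w_{b,a+b-1}$. No two of
these $kl$ terms share a variable. Every exponent vector is thus uniquely a
nonnegative integer combination of their exponent vectors plus a vector
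satisfying (\ref{basis}). Let $x^\nu$ run over the ordered monomials of $\M$,
and let $z^rw^s$ satisfy (\ref{basis}). In each bidegree, the products
$\iota(x^\nu)z^rw^s$ are related to the monomial basis by a triangular matrix
with powers of $q$ on the diagonal. They therefore form a basis of $\A$.

Now let $n\le k+l-2$. Choose $1\le p\le k$ and $1\le p'\le l$ with $p+p'=n+2$.
Put $I=\{1,\dots,p-1\}$ and $I'=\{p,\dots,n\}$. For $a\le p$, let $\xi_a$ be
the quantum minor of $z$ with rows $\{1,\dots,p\}\setminus\{a\}$ and columns
$I$. For $b\le p'$, let $\eta_b$ be the quantum minor of $w$ with rows
$\{1,\dots,p'\}\setminus\{b\}$ and columns $I'$. An empty minor equals 1. The
quantum Laplace expansion (see Ref.~14) gives
$$
\sum_a(-q)^az_{ai}\xi_a=0\quad(i\in I),\qquad
\sum_b(-q)^bw_{bi}\eta_b=0\quad(i\in I').
$$
Every index $i$ lies in $I$ or in $I'$, so
\begin{equation}
\sum_{a,b}(-q)^{a+b}Q_{ab}\,\xi_a\eta_b=0.\label{syz}
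\end{equation}

Consider the algebra endomorphism of $\A$ that kills $z_{ai}$ for $i\in I'$,
kills $w_{bi}$ for $i\in I$, and fixes the other generators. It kills $\J$ and
fixes the elements $\xi_a\eta_b$, which are nonzero and have distinct
$U_q({\mathfrak k})$-weights. These elements are therefore linearly
independent modulo $\J$. If a nonnegatively graded module over a connected
graded algebra is free, then any homogeneous lift of a basis of its quotient
by the augmentation ideal is a basis. So if $\A$ were free over $\iota(\M)$,
the $\xi_a\eta_b$ would be part of a basis. This contradicts (\ref{syz}).\qed

\bigskip

\noindent${}^1$R. Howe, in {\it The Schur Lectures (1992)}, Israel Math.
Conf. Proc. {\bf 8}, 1 (1995).

\noindent${}^2$R. E. Howe, E. C. Tan, and J. F. Willenbring,
arXiv:math/0407467.

\noindent${}^3$M. Colarusso, W. Q. Erickson, A. Frohmader, and J. F.
Willenbring, arXiv:2502.19505.

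\noindent${}^4$R. L\'avi\v cka, arXiv:1902.02555.

\noindent${}^5$D. Be\v dat\v s, arXiv:2309.11154.

\noindent${}^6$N. Z. Iorgov and A. U. Klimyk, arXiv:math/0207244.

\noindent${}^7$V. Futorny, L. K\v ri\v zka, and J. Zhang, arXiv:1712.03006.

\noindent${}^8$K. R. Goodearl, T. H. Lenagan, and L. Rigal,
arXiv:math/9910035.

\noindent${}^9$G. I. Lehrer, H. Zhang, and R. B. Zhang, arXiv:0908.1425.

\noindent${}^{10}$J.-H. Kwon and S.-M. Lee, arXiv:2203.12862.

\noindent${}^{11}$A. Cox, M. De Visscher, S. Doty, and P. Martin,
arXiv:0709.0851.

\noindent${}^{12}$H. Rui and L. Song, arXiv:1403.7722.

\noindent${}^{13}$Y. Goncharov, arXiv:2511.00303.

\noindent${}^{14}$B. Parshall and J.-P. Wang, {\it Quantum Linear Groups},
Mem. Amer. Math. Soc. {\bf 89}, No.~439 (1991).

\noindent${}^{15}$J. C. Jantzen, {\it Lectures on Quantum Groups} (American
Mathematical Society, Providence, 1996).

\noindent${}^{16}$T. Hayashi, Commun. Math. Phys. {\bf 127}, 129 (1990).

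\noindent${}^{17}$M. Noumi, T. Umeda, and M. Wakayama, Duke Math. J.
{\bf 76}, 567 (1994).

\noindent${}^{18}$M. J. Hopkins and A. I. Molev, SIGMA {\bf 2}, 092 (2006);
arXiv:math/0606121.

\noindent${}^{19}$A. Klimyk and K. Schm\"udgen, {\it Quantum Groups and Their
Representations} (Springer, Berlin, 1997).

\end{document}
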